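\documentclass[12pt,reqno]{amsart}

\usepackage{amsmath,amsthm,amssymb,mathtools}
\usepackage{enumitem}
\usepackage{geometry}
\usepackage{hyperref}

\allowdisplaybreaks

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}
\setlist[enumerate]{label=\textup{(\roman*)},leftmargin=*}

\def\bfe{{\mathbf e}}\def\bfh{{\mathbf h}}\def\bfk{{\mathbf k}}
\def\bfm{{\mathbf m}}\def\bfn{{\mathbf n}}\def\bfu{{\mathbf u}}
\def\bfv{{\mathbf v}}\def\bfw{{\mathbf w}}\def\bfx{{\mathbf x}}
\def\bfy{{\mathbf y}}\def\bfz{{\mathbf z}}
\def\bfmu{{\boldsymbol\mu}}\def\bfnu{{\boldsymbol\nu}}
\def\bfxi{{\boldsymbol\xi}}\def\bfbeta{{\boldsymbol\beta}}
\def\calA{{\mathcal A}}\def\calB{{\mathcal B}}\def\calC{{\mathcal C}}
\def\calM{{\mathcal M}}\def\calS{{\mathcal S}}\def\calU{{\mathcal U}}
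\def\calV{{\mathcal V}}\def\calW{{\mathcal W}}\def\calZ{{\mathcal Z}}
\def\C{{\mathbb C}}\def\E{{\mathbb E}}\def\F{{\mathbb F}}
\def\Q{{\mathbb Q}}\def\R{{\mathbb R}}\def\Z{{\mathbb Z}}
\def\a{{\alpha}}\def\eps{\varepsilon}
\def\le{\leqslant}\def\ge{\geqslant}
\newcommand{\e}{\mathrm e}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\one}{\mathbf 1}
\newcommand{\disc}{\operatorname{disc}}
\newcommand{\vol}{\operatorname{vol}}

\begin{document}
\title{The binary quartic Weyl sum beyond the exponent $5/3$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\a$ be a real quadratic irrational and let $F$ be an integral
binary quartic form with at least two distinct linear factors over $\C$.
We show that
\[
\sum_{1\le x,y\le N}\e(\a F(x,y))\ll_{F,\a,\eps}N^{38/23+\eps},
\]
improving the exponent $5/3$ of Flores Galiote. The saving comes from
applying the $q$-analogue of van der Corput's method to complete binary
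cubic sums, in the shifts and the dual variables simultaneously. The
moduli need not be squarefree. Prime powers are treated by degenerating
the phase to a diagonal model and using the semicontinuity of complex
singularity exponents.
\end{abstract}

\maketitle

\section{Introduction}

Estimates for Weyl sums control the minor arcs in many applications of
the circle method, and in low degree they have been hard to improve.
For the sum
\[
S_d(\a;N)=\sum_{1\le n\le N}\e(\a n^d),\qquad \e(z)=\exp(2\pi iz),
\]
Weyl's method \cite{Weyl} and Roth's Theorem \cite{Roth} give the
exponents $3/4$ and $7/8$ in degrees three and four, for any real
algebraic irrational $\a$.

Heath-Brown observed that a quadratic irrational has very good rational
approximations with smooth denominators, to which the $q$-analogue of
van der Corput's method applies. For such $\a$ he obtained the exponent
$5/7$ in degree three, assuming the $abc$-conjecture \cite{HB3}, and
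the exponent $5/6$ in degree four unconditionally \cite{HB4}. The
quartic argument uses only the process $AB$. The cubic argument uses a
longer process, and the $abc$-conjecture serves to make its final
modulus squarefree.

We study the sum
\[
S_F(\a;N)=\sum_{1\le x,y\le N}\e(\a F(x,y)),
\]
where the binary quartic form $F\in\Z[x,y]$ is \emph{non-degenerate},
that is, not a fourth power over $\C$. Weyl's inequality was extended to
binary cubic forms by Chowla and Davenport \cite{CD}, and to binary
forms of any degree by Wooley \cite{Wooley}. Wooley's result gives
$S_F(\a;N)\ll N^{7/4+\eps}$ for algebraic irrational $\a$. For quadratic
irrationals, Flores Galiote \cite{FG} has recently reached the exponent
$5/3$ by a two-dimensional $AB$-process. We go beyond this, under the
same hypotheses.

\begin{theorem}\label{thm:main}
Let $F\in\Z[x,y]$ be a non-degenerate binary quartic form, let $\a$ be a
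real quadratic irrational, and let $\eps>0$. Then
\[
S_F(\a;N)\ll_{F,\a,\eps}N^{38/23+\eps}.
\]
\end{theorem}

Here $38/23=5/3-1/69$. Since $S_{x^4+y^4}=S_4^2$, any such result must
also break the exponent $5/6$ in one variable. Most of the difficulty,
however, lies with forms that cannot be diagonalized.

There is an analogy with bounds $\zeta(1/2+it)\ll t^{\theta+\eps}$, in
which $\theta$ corresponds to the exponent $1+4\theta$ for $S_F$. Thus
$5/3$ corresponds to the classical value $\theta=1/6$, and $38/23$ to
the value $15/92$ of Min \cite{Min}. One expects the true exponent for
$S_F$ to be $1$, and our method does not approach this.

\subsection{Overview of the proof}

We begin as in \cite{HB4,FG}. We replace $\a$ by $a/q$ with
$q=q_1r\asymp N^2$, difference with shifts $q_1\bfh$, and complete the
resulting cubic sums modulo $r$. With $H=N/q_1$, this bounds $|S_F|^2$
by $N^3H$ times an average of normalized complete sums $K(\bfh,\bfk)$
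over a four-dimensional box of side $H$. The terms with $\bfh=0$
contribute $N^4H^{-2}$. Taking absolute values leads to $H=N^{1/3}$ and
the exponent $5/3$.

We take $H=N^{8/23}$ and save a factor $H^{1/8}$ through cancellation in
$K$. We use the shifts $\bfh$ as summation variables alongside $\bfk$,
an idea introduced for the zeta function by Titchmarsh \cite{Titchmarsh}
and developed by Min \cite{Min}. The tool is an $A^3B$-process in four
variables. In one variable and for squarefree moduli, processes of this
length appear in work of Irving \cite{Irving} and of Wu and Xi
\cite{WuXi}. Our version asks only for moments of the complete sums
that it produces.

Let $g:\Z^4\to\C$ satisfy $|g|\le1$ and have period $R$ in each variable,
where $R$ is a prime power. Put $t=R^{1/2}$ and
\[
\widehat g(\bfxi)=R^{-4}\sum_{\bfz\bmod R}g(\bfz)\e(-\bfxi\cdot\bfz/R).
\]
For $\bfu=(\bfu_1,\bfu_2,\bfu_3)$, let $\Delta_\bfu g$ be the result of
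applying $g(\bfz)\mapsto g(\bfz+\bfu_i)\overline{g(\bfz)}$ for $i=1,2,3$.
We say that $g$ has \emph{defect} at most $\Xi\ge1$ if, for some
$\kappa\in\{1,2\}$ with $t^\kappa\in\Z$, there is a function $\Phi$ of
period $t^\kappa$ in every variable such that
\begin{equation}\label{eq:defect}
t^4|\widehat{\Delta_\bfu g}(\bfxi)|\le\Phi(\bfu,\bfxi),\qquad
\max_\bfu\E_\bfxi\Phi^\kappa\le1,\qquad
\E_{\bfu,\bfxi}\Phi^{2\kappa}\le(t^{2/3}\Xi)^\kappa .
\end{equation}
Here $\E$ denotes the mean over a period. This property is preserved by
affine substitutions that are invertible modulo $R$. Taking $\kappa=2$
and $\Phi=t^4|\widehat{\Delta_\bfu g}|$ shows that the defect is always
at most
\begin{equation}\label{eq:gowers}
\max\{1,R^{5/3}\|g\|_{U^5}^{16}\}\le R^{5/3},
\end{equation}
where $\|g\|_{U^5}^{32}=\E_\bfu\sum_\bfxi|\widehat{\Delta_\bfu g}(\bfxi)|^4$
defines the Gowers norm.

\begin{theorem}\label{thm:vdc}
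Let $X\ge2$ and $0<\eta<1$. Let $R\ge X^{31/8-\eta}$ be an integer whose
prime-power factors $R_p$ are at most $X^\eta$. Let $g=\prod_{p\mid R}g_p$,
where $g_p:\Z^4\to\C$ has period $R_p$ and $|g_p|\le1$. Suppose that
$g_p$ has defect at most $\Xi_p$ for all $p$ in a set $\mathcal P$ with
\[
\prod_{p\in\mathcal P}R_p\ge R^{8/15}X^{-2/3}.
\]
Then, for every box $\calB$ with sides at most $X$ and every
$\bfbeta\in\R^4$,
\[
\sum_{\bfz\in\calB}g(\bfz)\e(\bfbeta\cdot\bfz)
\ll_\eta X^{4+O(\eta)}\Bigl(\frac R{X^5}\Bigr)^{1/9}
\prod_{p\in\mathcal P}\Xi_p^{3/56}.
\]
\end{theorem}

We prove this in \S\ref{sec:vdc}, after deducing Theorem~\ref{thm:main}
in \S\S\ref{sec:A}--\ref{sec:B}. The local estimates needed in that
deduction are proved in \S\ref{sec:local}. At prime moduli we bound a
Gowers norm of $K$. For trace functions in one variable, such norms were
estimated by Fouvry, Kowalski and Michel \cite{FKM}. At square moduli,
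the defect is controlled by the fifth derivative of a stationary phase.
A binary quartic is usually not a sum of two fourth powers, but its
cubic Taylor term at a general point is a sum of two cubes. As a result,
this fifth derivative degenerates to that of $X_1^3Y_1^2+X_2^3Y_2^2$,
whatever the form $F$. The singularity exponent of this model is at
least $10/3$, and a theorem of Demailly and Koll\'ar \cite{DK} carries
the bound back to $F$. The factor $t^{2/3}=t^{4-10/3}$ in
\eqref{eq:defect} comes from this exponent.

\subsection{Notational conventions}

We fix $F$, $\a$ and a small $\eta>0$, and take $N$ large. Implied
constants may depend on $F,\a,\eta$, except that those in exponents
$O(\eta)$ do not depend on $\eta$. We write $U\lesssim V$ for
$U\ll N^{O(\eta)}V$, and $U\approx V$ for $U\lesssim V\lesssim U$. For
$r\le N^{O(1)}$, there are $\lesssim1$ integers up to $N^{O(1)}$ composed
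of primes dividing $r$. We use this and the divisor bound without
comment.

We put $\e_r(z)=\e(z/r)$, and $\|z\|$ is the distance from $z$ to $\Z$.
A \emph{weight} is a smooth function whose support and derivatives of
each order are $O(1)$. A \emph{lattice} in $\Z^n$ or $\Z_p^n$ is a
subgroup of finite index, and $\vol(\Z_p^n)=1$. Over $p$-adic fields,
$|\cdot|$ is the maximum norm, with $|p|=1/p$. Over $\C$ it is the
Euclidean norm.

\section{Preliminaries}\label{sec:prelim}

We start with the rational approximations.

\begin{lemma}\label{lem:smooth}
For all large $N$ there are coprime integers $a,q$ with $q\asymp N^2$ and
$|\a-a/q|\ll N^{-4}$, such that no prime power dividing $q$ exceeds
$q^\eta$.
\end{lemma}

\begin{proof}
See \cite[Theorem~3]{HB4} and the remark following
\cite[Theorem~3]{HB3}. The result is recorded in this form in
\cite[Lemma~2.1]{FG}.
\end{proof}

Let $p_0\ge5$ be a sufficiently large constant depending only on $F$.

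\begin{lemma}\label{lem:factor}
Let $q\asymp N^2$ have all its prime-power divisors $\lesssim1$. There is
a factorization $q=q_1r$, and a divisor $s_0$ of $r$ with
$(s_0,r/s_0)=1$, such that the following hold with $H=N/q_1$.
\begin{enumerate}
\item $H\approx N^{8/23}$, $r\asymp NH\approx H^{31/8}$ and
$s_0\approx H^{11/6}$.
\item All prime factors of $r$ exceed $p_0$.
\item If $p^n\parallel s_0$ then $n=1$ or $n$ is even, and $q_1$ is
divisible by
\[
t_0=\prod_{p^{2f}\parallel s_0}p^{\lceil f/2\rceil}.
\]
\end{enumerate}
\end{lemma}

\begin{proof}
Put the powers of primes $p\le p_0$ into $q_1$. Take the other
$p^k\parallel q$ one at a time. Let $n=1$ if $k\le2$ and
$n=2\lfloor2k/5\rfloor$ otherwise, and put $p^n$ into $s_0$ and
$p^{k-n}$ into $q_1$. Then $k-n\le n$, and $k-n\ge n/4$ when $n$ is
even. Stop when $s_0$ reaches $N^{44/69}$. At this point
$q_1\lesssim N^{44/69}$. Move further whole prime powers into $q_1$
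until it reaches $N^{45/69}=N^{15/23}$.
\end{proof}

Let $F[\cdot,\cdot,\cdot,\cdot]$ be the fourth derivative of $F$, viewed
as a symmetric multilinear form. Put
\[
G_\bfh(\bfm)=\bfh\cdot\nabla F(\bfm)=\tfrac16F[\bfh,\bfm,\bfm,\bfm],
\qquad D(\bfh)=\disc(G_\bfh).
\]
The Hessian matrix of $G_\bfh$ at $\bfm$ is
$B(\bfh,\bfm)=F[\bfh,\bfm,\cdot,\cdot]$. Its determinant $J(\bfh,\bfm)$ is
symmetric in $\bfh$ and $\bfm$, and quadratic in each. With
$\bfmu^\perp=(\mu_2,-\mu_1)$, the classical identities for binary cubics
(see \cite[\S5]{FG}) read
\begin{equation}\label{eq:covariants}
\disc J(\bfh,\cdot)=-48D(\bfh),\qquad
J\bigl(\bfh,\nabla G_\bfh(\bfm)^\perp\bigr)=-\tfrac14J(\bfh,\bfm)^2.
\end{equation}
Except in the proof of Theorem~\ref{thm:main}, we assume that $F$ has no
triple linear factor. By \cite[Lemma~4.4]{FG}, $D$ is then a nonzero
quartic form whose linear factors have multiplicity at most two.

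We shall deduce bounds for $p$-adic integrals, uniform in $p$, from
complex ones.

\begin{lemma}\label{lem:transfer}
Let $P_1,\dots,P_k$ be nonzero vectors of polynomials in
$\Q[x_1,\dots,x_n]$, and let $\theta_1,\dots,\theta_k$ be real. If
$\prod|P_i|^{\theta_i}$ is locally square-integrable on $\C^n$, then
$\int_{\Z_p^n}\prod|P_i|^{\theta_i}\ll1$ for all $p$ exceeding a bound that
depends only on the $P_i$.
\end{lemma}

\begin{proof}
This is Denef's method \cite[Theorems~2.4 and~3.1]{Denef}; see
\cite{VZ} for the extension to ideals. Take a log-principalization over
$\Q$ of the product of the ideals generated by the $P_i$. In local
coordinates $y_j$, the integrand times the modulus of the Jacobian is
comparable to $\prod|y_j|^{c_j}$. The hypothesis says that $c_j>-1$ for
every component $y_j=0$ of the normal crossings divisor. For large $p$
the principalization has good reduction. There are then $O(p^{n-l})$
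residue discs meeting exactly $l$ components, and each contributes
$O(p^{l-n})$.
\end{proof}

\begin{corollary}\label{cor:JD}
Let $\theta_1,\theta_2\ge0$ and $\theta_1+2\theta_2<1$. Then
$|J(\bfh,\bfm)|^{-\theta_1}|D(\bfm)|^{-\theta_2}$ is locally
square-integrable on $\C^4$, and its integral over $\Z_p^4$ is $O(1)$ for
$p>p_0$.
\end{corollary}

\begin{proof}
For bounded $\bfm\in\C^2$, the form $J(\cdot,\bfm)$ is a product of two
bounded linear forms with determinant of size $|D(\bfm)|^{1/2}$. Hence
$\int_{|\bfh|\ll1}|J|^{-2\theta}\ll|D(\bfm)|^{-1}$ for $0<\theta<1$. By
H\"older's inequality,
$\int_{|\bfh|\ll1}|J|^{-2\theta_1}\ll|D(\bfm)|^{-\theta_1/\theta}$ if
$\theta_1<\theta<1$. Finally, $D$ is a product of two quadratic forms with
nonzero discriminants, so $|D|^{-c}$ is locally integrable for $c<1$ by
Cauchy's inequality. Take $\theta$ close to $1$.
\end{proof}

\begin{lemma}\label{lem:forms}
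\leavevmode
\begin{enumerate}
\item Let $P$ be a binary form over $\Z_p$ of degree two or four, and let
$j\ge1$. The indicator function of $\{\bfm\in\Z_p^2:p^j\mid P(\bfm)\}$ is
a signed sum of $O(j)$ indicator functions of lattices.
\item Let $P$ be such a form over $\Z$, and let $d\le N^{O(1)}$. If the
solutions of $d\mid P(\bfm)$ have density $\delta$, then any square of
side $O(H)$ contains $\lesssim\delta H^2+H$ of them.
\item If $P\in\Z_p[x,y]$ has degree at most two and is nonzero modulo
$p\ge5$, then $\vol\{\bfm:p^j\mid P(\bfm)\}\le2p^{-j/2}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Write $\bfm\notin p^j\Z_p^2$ as $p^iy(z,1)$ or $p^iy(1,pz)$, with $i<j$, $y$
a unit and $z\in\Z_p$. For each $i$ and each shape, the condition
$p^j\mid P(\bfm)$ defines at most four disjoint balls in $z$. Each ball
corresponds to a set $\Gamma\setminus\Gamma'$, where $\Gamma'$ has index
$p$ in a lattice $\Gamma$. This proves (i). It also shows that the
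solutions are covered by $O(j)$ lattices, each of at most twice their
volume. A lattice of index $I$ in $\Z^2$ has $O(H^2/I+H)$ points in the
square, so (ii) follows from the Chinese remainder theorem. For (iii),
choose a direction in which the leading form of $P$ modulo $p$ does not
vanish. On each line in that direction, $P$ is a product of at most two
linear polynomials of norm one over $\overline\Q_p$, and one of these must
be at most $p^{-j/2}$ in absolute value.
\end{proof}

\section{The two-dimensional \texorpdfstring{$A$}{A}-process}\label{sec:A}

Let $q_1,r,s_0,t_0,H$ be as in Lemma~\ref{lem:factor}. We call
$\calM\subseteq\Z^2$ \emph{admissible of level $E$} if
$(D(\bfm),t_0)=E$ on $\calM$, and $\calM$ is defined by conditions
$\bfm\in\calM_p$ for $p^j\parallel t_0$ of the following kind. Each
$\calM_p\subseteq\Z_p^2$ is a nonempty union of classes modulo $p^j$, and
its indicator function is a signed sum of $O(j)$ indicator functions of
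lattices. The next estimate is proved in \S\ref{sec:B}.

\begin{proposition}\label{prop:average}
Let $(a,r)=1$ and $t_0^2\mid b$. Let $\calM$ be admissible of level $E$, let
$W$ be a weight on $\R^4$, and let $\bfbeta,\bfm^*\in\R^2$. Put
\[
U(\bfh)=\sum_{\bfm\in\calM}W\Bigl(\frac\bfh H,\frac{\bfm-\bfm^*}N\Bigr)
\e_r\bigl(aG_\bfh(\bfm)+b\nabla F(\bfh)\cdot\bfm\bigr).
\]
Then
\[
\sum_{D(\bfh)\ne0}\e(\bfbeta\cdot\bfh)U(\bfh)\lesssim E^{1/2}N^2.
\]
\end{proposition}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Since $\eta$ is arbitrary, it suffices to prove $S_F\lesssim N^{38/23}$.

\emph{Case 1: $F$ has no triple factor and is not diagonalizable over
$\Q$.} The Fourier transform of the indicator function of
$[1,N]^2\cap\Z^2$ has $L^1$-norm $O(\log^2N)$. Also $\e((\a-a/q)F(\bfn))$
can be absorbed into a weight. So it suffices to bound
\[
S=\sum_{\bfn\in\calM}w(\bfn/N)\e(\bfbeta\cdot\bfn)\e_q(aF(\bfn)),
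\qquad\calM=\{\bfn:(D(\bfn),t_0)=E\},
\]
for $E\mid t_0$ and a weight $w$. The set $\calM$, if nonempty, is
admissible by Lemma~\ref{lem:forms}. By Corollary~\ref{cor:JD} it consists
of $\lesssim q_1^2E^{-1/2}$ classes modulo $2q_1$. Apply Cauchy's
inequality over these classes, and write two points of one class as
$\bfm\pm q_1\bfh$. Since
\[
F(\bfm+q_1\bfh)-F(\bfm-q_1\bfh)
=2q_1\bigl(G_\bfh(\bfm)+q_1^2\nabla F(\bfh)\cdot\bfm\bigr),
\]
we obtain
\begin{equation}\label{eq:A}
|S|^2\lesssim q_1^2E^{-1/2}\Bigl|\sum_\bfh\e(2q_1\bfbeta\cdot\bfh)U(\bfh)\Bigr|,
\end{equation}
where $U$ is formed with $2a$ and $2aq_1^2$ in place of $a$ and $b$.

Clearly $U(0)\ll N^2$. The other zeros of $D$ that occur are $j\bfh_0$, with
$0<|j|\ll H$ and $\bfh_0$ in a fixed finite set. If $G_{\bfh_0}$ were a
constant times a cube, integration would show that $F$ is diagonalizable
over $\Q$ or has a triple factor. Thus $G_{\bfh_0}=cL_1^2L_2$, with
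$c\in\Z\setminus\{0\}$ and independent integral linear forms $L_1,L_2$. We
claim that $U(j\bfh_0)\lesssim N^2/H$.

By admissibility we may replace $\calM$ by a lattice. Parametrize it by
$L_1=c_1x$, $L_2=c_2x+c_3y$ with $c_1,c_3\ge1$, and put $I=c_1c_3$. If
$I>H$, the trivial bound $N^2/I+N$ suffices. Otherwise put $N_1=N/c_1$ and
$N_2=N/c_3$. Summing over $y$ gives the bound
\[
\sum_{|x|\ll N_1}\min\{N_2,\|\theta x^2+\beta\|^{-1}\}
\lesssim N_1+\sum_{1\le l\le N_2}\Bigl|\sum_{|x|\ll N_1}\e(l\theta x^2)\Bigr|
\]
for some $\beta$, where $\theta=2ajcc_1^2c_3/r$ has denominator $r'$ with
$N/I^2\ll r'\le r$. By Cauchy's inequality and one Weyl differencing, this is
\[
\lesssim N_1N_2\Bigl(\frac1{N_1}+\frac1{N_2}+\frac1{r'}
+\frac{r'}{N_1^2N_2}\Bigr)^{1/2}\ll N^{3/2},
\]
which proves the claim. Now \eqref{eq:A} and
Proposition~\ref{prop:average} give $S\lesssim q_1N\approx N^{38/23}$.

\emph{Case 2: $F=c_1L_1^4+c_2L_2^4$ over $\Q$.} Take the $L_i$ integral and
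use them as variables. Remove the cutoff as before, and detect the lattice
of values of $(L_1,L_2)$ by additive characters. The sum then factors. As
$c_i\a$ is a quadratic irrational, it suffices to show that
\[
S=\sum_{(n,t_0)=d}w(n/N)\e(\beta n)\e_q(an^4)\lesssim N^{19/23}
\qquad(d\mid t_0).
\]
Cauchy's inequality gives $|S|^2\ll q_1d^{-1}(N+|\Sigma|)$, where
\[
\Sigma=\sum_{h\ne0}\e(2q_1\beta h)\sum_{(m,t_0)=d}W(h/H,m/N)
\e_r(8ahm^3+8aq_1^2h^3m)
\]
for a weight $W$. The form $x^4+y^4$ has $D(\bfh)=-2^83^3h_1^2h_2^2$. Hence
$\Sigma^2$ is the sum in Proposition~\ref{prop:average} for this form, with
an admissible set of level $(d^4,t_0)$. It follows that $\Sigma\lesssim dN$
and $|S|^2\lesssim q_1N$, as required.

\emph{Case 3: $F$ has a triple factor.} After a unimodular substitution,
$F=x^3(c_1x+c_2y)$ with $c_2\ne0$. Apply Lemma~\ref{lem:smooth} to $c_2\a$
and sum over $y$. It then suffices to show that, uniformly in $\beta$,
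\begin{equation}\label{eq:cubes}
\#\{|x|\ll N:\|ax^3/q+\beta\|\ll1/N\}\lesssim N^{15/23}.
\end{equation}
We first count the solutions with $(x,q)=1$ in an arbitrary interval of
length $N$. They satisfy $\|ax^3/r+q_1\beta\|\ll1/H$. Choose a weight $w_1$
whose Fourier transform is nonnegative, and at least $1$ on a sufficiently
large interval about $0$. By Poisson summation, the count is at most
\[
H^{-1}\sum_hw_1(h/H)\e(q_1\beta h)\sum_{(m,t_0)=1}
w\bigl((m-m^*)/N\bigr)\e_r(ahm^3)
\]
for a suitable $m^*$ and weight $w\ge0$. The square of the sum over
$h\ne0$ is covered by Proposition~\ref{prop:average} for $x^4+y^4$, with
$b=0$ and $E=1$. The count is therefore $\lesssim N/H\approx N^{15/23}$.

Now consider those $x$ with $(x,q)=d$. We may assume $d\le N^{1/2}$. Write
$x=dx'$ and $q'=q/(q,d^3)$. Then $ax^3/q=a'x'^3/q'$ with $(a'x',q')=1$. The
bound just proved applies with $q'$ and $N'=\sqrt{q'}$ in place of $q$ and
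$N$. Since $Nd^{-3/2}\ll N'\ll N$, these $x$ contribute
$\lesssim(1+N/(dN'))N'^{15/23}\ll N^{15/23}$. This proves \eqref{eq:cubes}.
\end{proof}

\section{The two-dimensional \texorpdfstring{$B$}{B}-process}\label{sec:B}

We now prove Proposition~\ref{prop:average}. For $\bfv=(\bfh,\bfk)$ put
\[
\bfmu=\bfk+b\nabla F(\bfh),\qquad Q(\bfv)=J(\bfh,\bfmu^\perp),
\]
and
\[
K(\bfv)=\frac1r\sum_{\substack{\bfm\bmod r\\\bfm\in\calM}}
\e_r\bigl(aG_\bfh(\bfm)+\bfmu\cdot\bfm\bigr).
\]
Poisson summation gives
\[
U(\bfh)=\frac{N^2}r\sum_\bfk K(\bfh,\bfk)
\widehat W(\bfh/H,N\bfk/r)\e_r(-\bfk\cdot\bfm^*),
\]
where $\widehat W$ is the Fourier transform in the last two variables. It
decays rapidly, and $r/N\asymp H$. Since $r\approx H^{4-1/8}$, a smooth
partition of unity reduces the Proposition to
\begin{equation}\label{eq:target}
H^{-4}\sum_{D(\bfh)\ne0}K(\bfv)\Omega(\bfv)\e(\bfbeta\cdot\bfv)
\lesssim E^{1/2}H^{-1/8}\qquad(\bfbeta\in\R^4).
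\end{equation}
Here $\Omega$ is supported in a cube $\calB$ of side $\asymp H$ on which
$|\bfh|\ll H$, and its derivatives of order $j$ are $O(H^{-j})$.

By the Chinese remainder theorem, $K=\prod_{p^n\parallel r}K_p$ with
\[
K_p(\bfv)=p^n\int_{\calM_p}\psi_p\bigl(aG_\bfh(\bfm)+\bfmu\cdot\bfm\bigr)\dd\bfm
\qquad(\bfv\in\Z_p^4).
\]
Here $\psi_p$ is a character of $\Q_p$ with kernel $p^n\Z_p$, and
$\calM_p=\Z_p^2$ if $p\nmid t_0$. Let $M_p(\bfv)$ be the supremum of the
modulus of this expression when $\calM_p$ is replaced by an arbitrary
lattice in $\Z_p^2$. Then $M_p\le p^n$, and $M_p$ has period $p^n$. Put
$M=\prod M_p$, and let $E_p$ be the $p$-part of $E$. The following two
Lemmas are proved in \S\ref{sec:local}.

\begin{lemma}\label{lem:pointwise}
One has $M_p(\bfv)\ll|Q(\bfv)|^{-1/4}$ and
\[
M_p(\bfv)\ll p^{n/6}|D(\bfh)|^{-5/24}\min\{p^{n/6},(p^n,\bfmu)^{1/4}\}.
\]
\end{lemma}

\begin{lemma}\label{lem:decomposition}
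The function $K_p$ is a sum of $O(n)$ parts. For each part $K_p'$ there are
an integer $0\le\ell\le n$ and powers $\lambda_p,\varrho_p$ of $p$ with the
following properties.
\begin{enumerate}
\item $K_p'\ll n^2\min\{M_p,p^\ell\}$, and $K_p'(\bfv)=0$ unless
$p^\ell\mid Q(\bfv)$.
\item $\lambda_p\le p^\ell E_p$ and $\varrho_p\le\min\{\lambda_p^2,p^n\}$.
\item $K_p'$ is a finite sum of pieces, each supported on a coset of a
lattice $\Lambda\supseteq\lambda_p\Z_p^4$. In affine coordinates
$\bfz\in\Z_p^4$ on this coset, the piece is $A\chi(\bfz)g(\bfz)$, where
$A\ge0$, $\chi$ is an additive character, $|g|\le1$, and $g$ has period
$p^n/\varrho_p$.
\item There are numbers $\Xi\ge1$, which bound the defects of the functions
$g$ if $p\mid s_0$, such that
\begin{equation}\label{eq:budget}
(\lambda_p^5/\varrho_p)^{1/9}\sum_{\textup{pieces}}A\vol(\Lambda)\,\Xi^{3/56}
\ll p^{O(\eta n)}E_p^{1/2}.
\end{equation}
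\end{enumerate}
\end{lemma}

We record two consequences of Lemma~\ref{lem:pointwise} and
Corollary~\ref{cor:JD}. If $(Q(\bfv),p^n)=p^\ell$, then
\begin{equation}\label{eq:class}
M_p(\bfv)\ll|Q(\bfv')|^{-1/4}\quad\text{for all }\bfv'\equiv\bfv\pmod{p^\ell}.
\end{equation}
Indeed $|Q(\bfv')|\le|Q(\bfv)|$ if $\ell<n$, and we use periodicity if
$\ell=n$. Also $\bfv\mapsto(\bfh,\bfmu^\perp)$ preserves measure, so that
\begin{equation}\label{eq:Qint}
\vol\{p^\ell\mid Q\}\ll p^{-(1-\eta)\ell},\qquad
\int_{p^\ell\mid Q}|Q|^{-1/4}\ll p^{-(3/4-\eta)\ell}.
\end{equation}
When $Q(\bfv)$ shares a large factor with $r$, no cancellation is needed.

\begin{lemma}\label{lem:tail}
For $d\mid r$,
\[
H^{-4}\sum_{\substack{\bfv\in\calB,\ d\mid Q(\bfv)\\D(\bfh)\ne0}}M(\bfv)
\lesssim d^{-3/4}+H^{-1/8}.
\]
\end{lemma}

\begin{proof}
Put $d_0=(Q(\bfv),r)$. A class modulo $d_0\le H$ has $O(H^4/d_0^4)$ points in
$\calB$. By \eqref{eq:class} and \eqref{eq:Qint}, each such value of $d_0$
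therefore contributes $\lesssim d_0^{-3/4}\le d^{-3/4}$. If $d_0>H$, then
$d_0$ has a divisor $d'\le H$ with $d'\approx H$. Hence the remaining points
form a proportion $\lesssim1/H$ of $\calB$.

Let $\Delta\ll H^4$ be the largest divisor of $D(\bfh)$ composed of primes
dividing $r$, and put $d_1=(r,\bfmu)$. Lemma~\ref{lem:pointwise} gives
\begin{equation}\label{eq:Mglobal}
M(\bfv)\lesssim\Delta^{5/24}H^{31/48}\min\{H^{31/48},d_1^{1/4}\}.
\end{equation}
By Corollary~\ref{cor:JD} and Lemma~\ref{lem:forms}, each value of $\Delta$
occurs for a proportion $\lesssim\Delta^{-1/2}+1/H$ of the $\bfh$. Thus
\begin{equation}\label{eq:Delta}
H^{-2}\sum_{\bfh:\,\Delta\ge\Delta_0}\Delta^{5/24}
\lesssim\Delta_0^{-7/24}+H^{-1/6}.
\end{equation}

For fixed $\bfh$, each value of $d_1$ occurs for a proportion
$O(d_1^{-2}+H^{-2})$ of the $\bfk$. So the points with $d_1>H^{1/2}$
contribute $\lesssim H^{31/48-7/8}+H^{31/24-2}\ll H^{-1/8}$. At all other
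points, $M\lesssim\Delta^{5/24}H^{37/48}$ by \eqref{eq:Mglobal}. Those with
$d_0>H$ and $\Delta\le H^{3/7}$ therefore contribute
$\lesssim H^{5/56+37/48-1}\le H^{-1/8}$.

It remains to treat $\Delta>H^{3/7}$ and $d_1\le H^{1/2}$. By
\eqref{eq:Delta}, it suffices to show that for fixed $\bfh$ these points
contribute $\lesssim\Delta^{5/24}$ to the mean of $M$ over $\bfk$. Let $c$ be
the part of the content of $J(\bfh,\cdot)$ composed of primes dividing $r$.
Then $c^2\mid\Delta$ by \eqref{eq:covariants}. Put $d_2=(Q(\bfv)/c,r)$. For
each $p$ we can alter $\bfk$ modulo $p^n$ to make $|Q/c|\ge p^{-2n}$. The
first bound of Lemma~\ref{lem:pointwise} therefore gives
$M\lesssim\Delta^{1/8}d_2^{1/2}$. By Lemma~\ref{lem:forms}, each value of
$d_2$ occurs for a proportion $\lesssim d_2^{-1/2}+1/H$ of the $\bfk$. So
the values $d_2\le H^2$ contribute $\lesssim\Delta^{1/8}$, and the others
contribute $\lesssim\Delta^{5/24}H^{37/48-1}$.
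\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:average}]
It suffices to prove \eqref{eq:target} with $K$ replaced by a product
$K'=\prod K_p'$ of parts from Lemma~\ref{lem:decomposition}. Let
$d,\lambda,\varrho$ be the products of the numbers
$p^\ell,\lambda_p,\varrho_p$. If $d^{3/4}E^{1/2}\ge H^{1/8}$, we are done by
Lemma~\ref{lem:tail}. Otherwise
\[
\lambda\le dE\le H^{1/4},\qquad\varrho\le\lambda^2,\qquad
K'\lesssim d\le H^{1/6}.
\]
The $O(H^3)$ points with $D(\bfh)=0$ may then be restored to the sum.

Choose one piece at each prime. Their product is supported on a coset of a
lattice $\Lambda\subseteq\Z^4$ that contains $\lambda\Z^4$, and so has a basis
of vectors of length $O(\lambda)$. Let $I$ be its index, and let $\bfz\in\Z^4$
be the coordinates on the coset given by this basis. Put $X=H/\lambda$. A
cube of side $X$ in $\bfz$ corresponds to a region of diameter $O(H)$ and
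volume $IX^4$ in $\bfv$. Thus $\calB$ is covered by $O(H^4/(IX^4))$ such
cubes, and on each we may remove $\Omega$ by partial summation.

Apply Theorem~\ref{thm:vdc}, with $O(\eta)$ in place of $\eta$, to
$R=r/\varrho$ and the set $\mathcal P$ of primes dividing $(R,s_0)$. Its
hypotheses hold because $R\ge r/\lambda^2\gtrsim X^{31/8}$ and
\[
\varrho R^{8/15}X^{-2/3}\approx H^{7/5}\lambda^{2/3}\varrho^{7/15}\le H^{9/5},
\qquad s_0\approx H^{11/6}.
\]
Moreover $(R/X^5)^{1/9}\approx H^{-1/8}(\lambda^5/\varrho)^{1/9}$. So the chosen
pieces contribute
\[
\lesssim H^{-1/8}\prod_{p\mid r}(\lambda_p^5/\varrho_p)^{1/9}
A_p\vol(\Lambda_p)\,\Xi_p^{3/56}
\]
to \eqref{eq:target}. Summing over all choices by \eqref{eq:budget}
completes the proof.
\end{proof}

\section{The four-dimensional \texorpdfstring{$A^3B$}{AAAB}-process}\label{sec:vdc}

In this section we prove Theorem~\ref{thm:vdc}, and $\lesssim$ allows factors
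$X^{O(\eta)}$. Let $s$ be a product of some of the $R_p$. We say that a
random vector $\bfw\in\Z^4$ has \emph{range $Z$} if, for every $d\mid s$, it
lies in each class modulo $d$ with probability $\lesssim(1/d+1/Z)^4$. Our
shifts will have range much smaller than $s$. We compensate with a form of
H\"older's inequality in the spirit of Finner \cite{Finner}.

\begin{lemma}\label{lem:holder}
Let $\bfw$ have range $Z$. For $p\mid s$, let $\phi_p\ge0$ have period
$\pi_p\mid R_p$, and let $0<\theta_p\le1$. If
$\prod\pi_p^{\theta_p}\lesssim Z$, then the expectation of
$\prod\phi_p(\bfw)^{\theta_p}$ is $\lesssim\prod(\E\phi_p)^{\theta_p}$.
\end{lemma}

\begin{proof}
Consider the polytope of vectors $(x_p)$ with $0\le x_p\le1$ and
$\prod\pi_p^{x_p}\le\prod\pi_p^{\theta_p}$. Each vertex has at most one
non-integral coordinate. Hence $(\theta_p)$ is a convex combination
$\sum c_S\one_S$, over sets $S$ with $\prod_{p\in S}\pi_p\lesssim Z$. For each
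such $S$, the expectation of $\prod_{p\in S}\phi_p(\bfw)$ is
$\lesssim\prod_{p\in S}\E\phi_p$. Apply H\"older's inequality with exponents
$1/c_S$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:vdc}]
We may assume $R<X^5$. Put
\[
Y=\min\{(X^5/R)^{1/15},X^{3/40}\},\qquad t=X/Y^4,
\]
and define $x$ by $t^x=Y^4$. Then $0<x\le3/7$, $Y^{15}\approx X^5/R$ and
$t^2\approx R^{8/15}X^{-2/3}$. Write $R=d_1d_2d_3s$ with pairwise coprime
factors, where
\[
d_1\approx X/Y,\qquad d_2\approx X/Y^2,\qquad d_3\approx X/Y^4,\qquad
s\approx t^2,
\]
and all primes dividing $s$ lie in $\mathcal P$. Let $\bfu_i$ be uniformly
distributed on $d_i\Z^4\cap[-X,X]^4$. Then $\bfu_1,\bfu_2,\bfu_3$ have ranges
$t^{x/4},t^{x/2},t^x$.

Let $X^4\calA$ be the modulus of the sum in the Theorem. Apply Cauchy's
inequality over the classes modulo $d_1$, then $d_2$, then $d_3$. Each step
removes the corresponding factors of $g$, and the first removes the linear
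phase. We obtain
\begin{equation}\label{eq:nested}
\calA^2\lesssim\E_{\bfu_1}\Bigl(\E_{\bfu_2}\bigl(\E_{\bfu_3}
\calA(\bfu)\bigr)^{1/2}\Bigr)^{1/2},
\end{equation}
where $X^4\calA(\bfu)$ is the modulus of the sum of
$\prod_{p\mid s}\Delta_\bfu g_p$ over a sub-box of $\calB$.

Let $t_p,\kappa_p,\Phi_p$ be as in \eqref{eq:defect} for $g_p$, and put
$L=s/X\approx t^{1-x}$. Completing the sum gives
\[
\calA(\bfu)\ll s^{-2}\sum_{\bfxi\in[-s/2,s/2]^4}\
\prod_{i=1}^4\min\{1,L/|\xi_i|\}\prod_{p\mid s}\Phi_p(\bfu,c_p\bfxi)
\]
for certain $p$-adic units $c_p$. The coefficients have total mass
$\approx L^4$, and after normalization they define a random vector of range
$L$. Also $L^4s^{-2}\approx Y^{-16}$. Apply Lemma~\ref{lem:holder} with
$\pi_p=t_p^{\kappa_p}$ and $\theta_p=(1-x)/\kappa_p$. This gives
\[
\calA(\bfu)\lesssim Y^{-16}\prod_{p\mid s}
\bigl(\E_\bfxi\Phi_p^{\kappa_p/(1-x)}\bigr)^{(1-x)/\kappa_p}
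\le Y^{-16}\prod_{p\mid s}\bigl(\E_\bfxi\Phi_p^{2\kappa_p}\bigr)^{x/\kappa_p},
\]
where we interpolated between the exponents $\kappa_p$ and $2\kappa_p$.
Insert this in \eqref{eq:nested}, and apply Lemma~\ref{lem:holder} to
$\bfu_3,\bfu_2,\bfu_1$ in turn, with $\kappa_p\theta_p=x,x/2,x/4$. We find that
\[
\calA^2\lesssim Y^{-4}\prod_{p\mid s}(t_p^{2/3}\Xi_p)^{x/4}
\lesssim Y^{-10/3}\prod_{p\in\mathcal P}\Xi_p^{3/28}.
\]
Since $Y^{-5/3}\approx(R/X^5)^{1/9}$, the Theorem follows.
\end{proof}

\section{Bounds for complete binary cubic Weyl sums}\label{sec:local}

It remains to prove Lemmas~\ref{lem:pointwise} and~\ref{lem:decomposition}.
Fix $p^n\parallel r$. Writing $\psi(x)=\psi_p(ax)$ and dividing $\bfk$ and $b$
by the unit $a$, we may assume that $a=1$.

We shall use the following observation over both $\overline\Q_p$ and $\C$. A
binary cubic $G$ with bounded coefficients and nonzero discriminant can be
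written as $L_1^3+L_2^3$. With $\delta=\det(L_1,L_2)$, one has
\begin{equation}\label{eq:twocubes}
|\delta|^6\asymp|\disc G|,\qquad|L_1|,|L_2|\ll|\delta|^{-1}.
\end{equation}
For the second bound, suppose $|L_1|\ge|L_2|$ and let $\bfw$ be a unit vector
with $L_2(\bfw)=0$. Then $\bfw\cdot\nabla G=3L_1(\bfw)L_1^2$ is bounded, while
$|L_1(\bfw)|=|\delta|/|L_2|\ge|\delta|/|L_1|$.

\subsection{Pointwise bounds}

\begin{proof}[Proof of Lemma~\ref{lem:pointwise}]
Consider a finite extension of $\Q_p$ with ring of integers $\mathcal O$ and
residue field of size $\mathfrak q$. Give it its normalized absolute value
and measure, and let $\chi$ be a character of conductor $\mathcal O$. Then
\begin{equation}\label{eq:airy}
\int\chi(c_3x^3+c_1x)\dd x\ll\min\{|c_3|^{-1/3},|c_1c_3|^{-1/4}\}
\qquad(c_3\ne0),
\end{equation}
the integral being taken over any sufficiently large ball about $0$. To see
this, rescale so that $|c_3|\in\{1,\mathfrak q,\mathfrak q^2\}$. If
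$|c_1|\le\mathfrak q$, only $x\in\mathcal O$ contributes. The three cases then
give $\one_{c_1\in\mathcal O}$, at most $2\mathfrak q^{-1/2}$ by Weil's bound,
and $\mathfrak q^{-1}$. If $|c_1|\ge\mathfrak q^2$, there are at most two
stationary points, each contributing a term of modulus $|c_1c_3|^{-1/4}$.

By continuity we may assume $D(\bfh)\ne0$. Write $G_\bfh=L_1^3+L_2^3$ and
$\bfmu\cdot\bfm=\mu_1'L_1+\mu_2'L_2$. The pair $\{L_1^3,L_2^3\}$ is unique, and
hence Galois-stable. So $\Q_p^2$ can be identified with $\Q_p\times\Q_p$ or
with a quadratic field, in such a way that $G_\bfh(\bfm)+\bfmu\cdot\bfm$ is the
trace of $c_3x^3+c_1x$. Let $\mathcal I(\bfmu)$ be the integral of
$\psi(G_\bfh(\bfm)+\bfmu\cdot\bfm)$ over $\Q_p^2$, in the above sense. After this
change of variables, \eqref{eq:airy} gives
\[
p^n\mathcal I(\bfmu)\ll|\delta|^{-1}\prod_{i=1}^2\min\{p^{n/6},|\mu_i'|^{-1/4}\}.
\]
In a ramified field, the different multiplies the two bounds in
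\eqref{eq:airy} by $p^{1/3}$ and $p^{1/2}$, but it multiplies the measure by
$p^{-1/2}$, so nothing is lost. Now $|Q(\bfv)|=|\delta^4\mu_1'\mu_2'|$, and
$\max|\mu_i'|\gg|\delta||\bfmu|$ by \eqref{eq:twocubes}. Hence
\[
p^n\mathcal I(\bfmu)\ll|J(\bfh,\bfmu^\perp)|^{-1/4},\qquad
p^n\mathcal I(\bfmu)\ll p^{n/6}|D(\bfh)|^{-5/24}\min\{p^{n/6},|\bfmu|^{-1/4}\}.
\]
By orthogonality, the integral over a lattice $\Gamma\subseteq\Z_p^2$ is the
mean of $\mathcal I$ over $\bfmu+\Gamma^*$, where $\Gamma^*\supseteq p^n\Z_p^2$
is the annihilator of $\Gamma$. By Lemma~\ref{lem:forms}(iii), a polynomial
$P$ of degree at most two satisfies $\E|P|^{-1/4}\ll(\sup|P|)^{-1/4}$ on this
coset. Apply this to $J(\bfh,\bfmu^\perp)$ and to the coordinates of $\bfmu$.
\end{proof}

\subsection{The fifth derivative of the phase}

Suppose that $J=J(\bfh,\bfm)$ and $D=D(\bfm)$ are nonzero. For $(\bfh',\bfmu)$
near $(\bfh,-\nabla G_\bfh(\bfm))$, let $\phi(\bfh',\bfmu)$ be the value of
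$G_{\bfh'}(\bfm')+\bfmu\cdot\bfm'$ at its critical point $\bfm'$ near $\bfm$.
Substitute
\begin{equation}\label{eq:coordinates}
\bfh'=\bfh+J\bfx,\qquad\bfmu=-\nabla G_{\bfh'}(\bfm)+JD\,B(\bfh,\bfm)\bfy,\qquad
\bfm'=\bfm+JD\bfnu.
\end{equation}
Up to an affine function of $(\bfx,\bfy)$, the function $(JD)^{-2}\phi$ is then
the critical value in $\bfnu$ of
\begin{equation}\label{eq:Psi}
F[\bfh,\bfm,\bfy,\bfnu]+\tfrac12F[\bfh',\bfm,\bfnu,\bfnu]
+\tfrac16JD\,F[\bfh',\bfnu,\bfnu,\bfnu].
\end{equation}
Let $T=T_{\bfh,\bfm}$ be its fifth derivative at $(\bfx,\bfy)=0$. Since
$JB(\bfh,\bfm)^{-1}$ has polynomial entries, solving for $\bfnu$ as a power
series shows that the coefficients of $T$ lie in $\Q[\bfh,\bfm]$. In this
subsection $\bfu=(\bfu_1,\dots,\bfu_4)$, and $T(\bfu)$ is the linear form
$T(\bfu_1,\dots,\bfu_4,\cdot)$. Let $T_0$ be the fifth derivative of
$\frac12(X_1^3Y_1^2+X_2^3Y_2^2)$.

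\begin{lemma}\label{lem:degenerate}
Let $\bfh,\bfm\in\C^2$ be bounded, with $\sigma=|J||D|^{1/2}\ne0$, and let
$0<\tau\le1$. There is an invertible substitution $V$ of the form
$\bfx=V_1\mathbf X$, $\bfy=V_2\mathbf Y$ such that
\[
|V_1^{-1}|,|V_2|\ll1,\qquad|\det V_1|\asymp\sigma^{-1},\qquad
T\circ V=\tau^2\sigma\bigl(T_0+O(\tau)\bigr).
\]
\end{lemma}

\begin{proof}
Write $6G_\bfm=L_1^3+L_2^3$. Let $\bfe_1,\bfe_2$ be the basis dual to $L_1,L_2$,
and put $l_i=L_i(\bfh)$. Then $J=l_1l_2\delta^2$. By \eqref{eq:twocubes},
\[
\sigma\asymp|J\delta^3|,\qquad|L_i|,|l_i|\ll|\delta|^{-1},\qquad
|\bfe_i|\ll|\delta|^{-2}.
\]
Define
\[
V_1\mathbf X=J^{-1}\sum_il_iX_i\bfe_i,\qquad
V_2\mathbf Y=\tau\sigma^{1/2}\sum_il_i^{-1/2}Y_i\bfe_i.
\]
Then $X_1=l_2\delta^2L_1(\bfx)$ and $X_2=l_1\delta^2L_2(\bfx)$, which gives the
claims about $V_1$. Also $\sigma|\bfe_1|^2/|l_1|\ll|l_2\delta|\ll1$, and
similarly for $\bfe_2$, so $|V_2|\ll\tau$. We have
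$\bfh'=\sum l_i(1+X_i)\bfe_i$ and $|JDl_i\bfe_i|\ll\sigma$. With
$\bfnu=V_2\mathbf Z$, the polynomial \eqref{eq:Psi} therefore becomes
$\tau^2\sigma$ times
\[
\sum_i\bigl(Y_iZ_i+\tfrac12(1+X_i)Z_i^2\bigr)+C(\mathbf X,\mathbf Z),
\]
where $C$ is a cubic form in $\mathbf Z$ with coefficients $O(\tau)$. When
$C=0$ the critical value is $-\frac12\sum Y_i^2/(1+X_i)$, whose fifth
derivative at the origin is $T_0$.
\end{proof}

\begin{lemma}\label{lem:model}
For $0<c<10/3$, the function $|T_0(\bfu)|^{-2c}$ is locally integrable on
$\C^{16}$.
\end{lemma}

\begin{proof}
The form $T_0$ is a direct sum of two copies of one form on $\C^2$. For one
copy, write the four arguments as $(x_i,y_i)$, and define $c_j$ by
$\prod_{i=1}^4(x_i+y_iZ)=\sum c_jZ^j$. The $X$- and $Y$-components of the
resulting linear form are $6c_2$ and $6c_1$. It suffices to show that
\[
|c_1|^{-4\theta/3}|c_2|^{-2\theta}
\]
is locally integrable on $\C^8$ for $0<\theta<1$. This function is homogeneous
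of degree $-10\theta/3>-4$ in each pair, so we may work locally on
$(\mathbb P^1)^4$. A nonzero polynomial $P$ of degree at most one in each
variable has $|P|^{-2\theta}$ locally integrable, by induction on the number
of variables. So only common zeros of $c_1$ and $c_2$ need attention. At such
a point the number of vanishing $x_i$ is $0$, $3$ or $4$. Let $e_j$ denote the
elementary symmetric polynomials.

In the first case take all $x_i=1$, so that $c_1=e_1(\bfy)$ and
$c_2=e_2(\bfy)$. In the second take $y_1=y_2=y_3=x_4=1$, so that
$c_1=e_2+y_4e_3$ and $c_2=e_1+y_4e_2$ in the variables $x_1,x_2,x_3$ near $0$.
In both cases $e_2$ has rank at least two on the hyperplane $e_1=0$. By the
Morse Lemma with parameters, there are local coordinates in which one of
$c_1,c_2$ is $w_3$ and the other is $w_1w_2$ plus a function of $w_3,w_4$.
Integrating over $w_1,w_2,w_3$ in turn proves integrability.

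In the last case take all $y_i=1$, so that $c_1=e_3(\bfx)$ and
$c_2=e_2(\bfx)$. The function is then homogeneous of degree $-8\theta>-8$ on
$\C^4$, and is locally integrable away from the origin by the earlier cases.
\end{proof}

\begin{lemma}\label{lem:tensor}
For $0<c<10/3$ and $p>p_0$,
\[
\int_{\Z_p^{20}}|J|^{-6/7}|D|^{-1/15}|J^2D|^{25/6}\,|T_{\bfh,\bfm}(\bfu)|^{-c}
\dd\bfu\dd\bfh\dd\bfm\ll_c1.
\]
\end{lemma}

\begin{proof}
Since $6/7+2/15<1$, Lemma~\ref{lem:transfer} and Corollary~\ref{cor:JD} reduce
this to the complex bound
\begin{equation}\label{eq:complex}
\int_{|\bfu|\ll1}|T(\bfu)|^{-2c}\dd\bfu\ll\sigma^{-50/3}
\end{equation}
for bounded $\bfh,\bfm$. Fix $c<c'<10/3$.

The theorem of Demailly and Koll\'ar \cite[Theorem~0.2(2)]{DK} states the
following. Let $\varphi$ be plurisubharmonic, and let $\exp(-2c''\varphi)$ be
integrable near a compact set for some $c''>c'$. If plurisubharmonic functions
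$\varphi_j$ tend to $\varphi$ in $L^1_{\mathrm{loc}}$, then
$\exp(-2c'\varphi_j)\to\exp(-2c'\varphi)$ in $L^1$ near that set. We apply this
to $\varphi=\log|T_0(\bfu)|$, using Lemma~\ref{lem:model}. It shows that we
can fix $\tau$ so small that $T_1=(T\circ V)/(\tau^2\sigma)$ satisfies
\begin{equation}\label{eq:T1}
\int_{|\bfu|\le1}|T_1(\bfu)|^{-2c'}\dd\bfu\ll1,
\end{equation}
uniformly in $\bfh,\bfm$.

To undo the substitution, give $\C^4$ the measure $\exp(-\pi|\bfw|^2)\dd\bfw$.
For a five-linear form $S$, put
\[
\mathfrak b(S)=\int\e\bigl(\operatorname{Re}S(\bfu_1,\dots,\bfu_5)\bigr)
=\int\exp(-\pi|S(\bfu)|^2).
\]
Integration over any two arguments gives $\det(1+\mathcal L^*\mathcal L)^{-1}$,
where $\mathcal L$ is the matrix of $S$ in those arguments. Replacing
$\mathcal L$ by $\mathcal LV$ multiplies the determinant by at most
$\prod\max(1,s_i)^2\ll\sigma^{-2}$, where the $s_i$ are the singular values of
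$V$. We do this in each of the five arguments. By \eqref{eq:T1} and
homogeneity, for $\zeta>0$,
\[
\mathfrak b(T/\zeta)\ll\sigma^{-10}\,\mathfrak b(\tau^2\sigma T_1/\zeta)
\ll\sigma^{-10}(\zeta/\sigma)^{2c'}\ll\sigma^{-50/3}\zeta^{2c'}.
\]
The set of bounded $\bfu$ with $|T(\bfu)|\le\zeta$ has measure
$O(\mathfrak b(T/\zeta))$, and \eqref{eq:complex} follows.
\end{proof}

\subsection{Prime moduli}

\begin{lemma}\label{lem:prime}
If $n=1$, then $\|K_p\one_{p\nmid Q}\|_{U^5}^{32}\ll p^{-7/2}$.
\end{lemma}

\begin{proof}
We use Deligne's bound \cite{Deligne} in the form given by Katz \cite{Katz}. If
the cubic part of a cubic polynomial on $\F_p^k$ has an affine critical locus
of dimension $d$, then its exponential sum is $O_k(p^{(k+d)/2})$. In
particular $K_p\ll1$ when $p\nmid D(\bfh)$. By Lemma~\ref{lem:pointwise}, also
$K_p\ll1$ when $p\nmid Q$.

Identify functions of $\omega\in\{0,1\}^5$ with multilinear polynomials, and
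call a function of degree at most one a \emph{cube}. The $32$nd power of the
$U^5$-norm is an average over cubes $(\bfv_\omega)$, and six affinely
independent vertices parametrize these. So it is $O(p^{-6})$ for a bounded
function supported on $O(p^3)$ points. By the triangle inequality we may
therefore replace $\one_{p\nmid Q}$ by $\one_{p\nmid D(\bfh)}$.

Fix the cube $(\bfh_\omega)$ and average over $(\bfk_\omega)$. This leaves
$p^{-32}$ times an exponential sum over those $(\bfm_\omega)$ with
\begin{equation}\label{eq:orthogonal}
\sum_\omega(-1)^{|\omega|}l(\omega)\bfm_\omega=0\quad\text{whenever }\deg l\le1,
\end{equation}
where $|\omega|=\sum\omega_i$. These are the functions of degree at most three,
and they form a space of dimension $52$. The cubic part of the phase is
$\sum(-1)^{|\omega|}G_{\bfh_\omega}(\bfm_\omega)$. Its critical locus is given by
the condition that $(\nabla G_{\bfh_\omega}(\bfm_\omega))$ is a cube. Let $d$ be
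the dimension of this cone, an upper semicontinuous function of
$(\bfh_\omega)$. The average over $(\bfk_\omega)$ is then $O(p^{-6+d/2})$.

We claim that, among cubes with all $D(\bfh_\omega)\ne0$, those with a given
$d\ge3$ have codimension at least $\max(1,d-6)$. This proves the Lemma, since
$d/2-\max(1,d-6)\le5/2$. As $p$ is large, it is enough to prove the claim
over $\C$.

First take $\bfh_\omega=(|\omega|-1)\bfh$ with $D(\bfh)\ne0$. The cube
$(\nabla G_{\bfh_\omega}(\bfm_\omega))$ vanishes at the five vertices with
$|\omega|=1$. So $\nabla G_\bfh(\bfm_\omega)$ takes a common value at all other
vertices. This value determines those $\bfm_\omega$ up to finitely many
choices, and \eqref{eq:orthogonal} determines the remaining five. Thus $d\le2$
for this cube, and hence for a generic one.

Next put $\pi(\bfh,\bfm)=(\bfh,-\nabla G_\bfh(\bfm))$, which has finite fibres
where $D(\bfh)\ne0$. Split the set $D(\bfh)\ne0$ into the part $\calU_0$ where
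$J(\bfh,\bfm)D(\bfm)\ne0$ and its complement $\calU_1$. Assign one of these two
sets to each vertex. Let $\calZ$ be the variety of all
$(\bfh_\omega,\bfm_\omega)$ in the assigned sets for which
\begin{equation}\label{eq:degrees}
\deg\pi(\bfh,\bfm)\le1,\qquad\deg\bfm\le3.
\end{equation}
The cubes $(\bfh_\omega)$ form a space of dimension $12$, so it remains to show
that $\dim\calZ\le18$.

We imitate the Gowers--Cauchy--Schwarz inequality. A function has degree at
most $k$ precisely when its restrictions to $\omega_i=0$ and $\omega_i=1$ have
degree at most $k$ and the same part of degree $k$. Thus $\calZ$ is a fibre
product $\calZ'\times_S\calZ''$ over a space $S$ of leading parts. Comparing
fibre dimensions, we see that replacing it by one of $\calZ'\times_S\calZ'$ and
$\calZ''\times_S\calZ''$ does not lower the dimension. After five such steps,
all vertices are assigned the same set. If this is $\calU_1$, then six vertices
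determine the rest up to finitely many choices, and $\dim\calZ\le6\cdot3$.

Suppose it is $\calU_0$. Then $\calZ$ is the scheme of points of $\calU_0$
satisfying \eqref{eq:degrees} with coordinates in
$\C[\omega_1,\dots,\omega_5]/(\omega_i^2-\omega_i)$. Changing one relation to
$\omega_i^2=0$ replaces $\calZ'\times_S\calZ'$ by the relative tangent scheme of
$\calZ'$ over $S$. This does not lower the dimension, because the tangent
scheme of each fibre has at least twice the dimension of that fibre. We make
this change for all five relations in turn.

Since $\pi$ is \'etale on $\calU_0$, a point now consists of a base point in
$\calU_0$ and the coefficients $\bfu_1,\dots,\bfu_5\in\C^4$ of the $\omega_i$ in
$\pi$. We have $\bfm=\nabla_\bfmu\phi$. So, in the coordinates
\eqref{eq:coordinates}, the condition $\deg\bfm\le3$ says that the
$\bfy$-components of $T$ vanish at every four of the $\bfu_i$. These equations
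define a cone. Letting $\tau\to0$ in Lemma~\ref{lem:degenerate}, we see that
its dimension is at most that of the corresponding cone for $T_0$.

The latter cone is a product of two copies of the variety in $\C^{10}$ on which
$c_1$ vanishes at every four of five pairs $(x_i,y_i)$. If no $x_i$ vanishes,
these are five independent linear equations in the $y_i/x_i$. If only $x_1$
vanishes, they force $y_1=0$ and $\sum_{i>1}y_i/x_i=0$. If only $x_1,x_2$
vanish, they force $y_1=y_2=0$. So each copy has codimension at least three,
and $\dim\calZ\le4+20-6=18$.
\end{proof}

\subsection{Prime-power moduli}

The next Lemma replaces differences by derivatives.

\begin{lemma}\label{lem:derivatives}
Consider the points $(\bfz,\bfw)\in\Z_p^4\times\Z_p^k$ at which $k$ given
polynomials over $\Z_p$ vanish and have unit Jacobian in $\bfw$. Let $\calW$ be
a compact open set of such points, with local coordinate $\bfz$ and measure
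$\mathrm d\bfz$. Let $P:\calW\to\Z_p^4$ be given by quotients of polynomials over
$\Z_p$ whose denominators are units on $\calW$, and let $P'$ be its derivative
in $\bfz$. If $k$ and all degrees are $O(1)$, then for every power $t$ of $p$,
\begin{multline*}
\vol\{(w_1,w_2)\in\calW^2:P(w_1)\equiv P(w_2)\bmod t\}\\
\ll\vol\{(w,\bfu)\in\calW\times\Z_p^4:P'(w)\bfu\equiv0\bmod t\}.
\end{multline*}
\end{lemma}

\begin{proof}
Let $\Theta(w)$ be the maximum of $t^i|\mathfrak m|$ over all $i\times i$ minors
$\mathfrak m$ of $P'(w)$, for $0\le i\le4$. By the Smith normal form, the
right-hand side equals $\int_\calW\Theta^{-1}$. Let $\mathcal F$ be a fibre of
$P$ modulo $t$. Up to sign, $\mathfrak m$ is the Jacobian of a map formed from
$i$ components of $P$ and $4-i$ coordinates of $\bfz$. This map sends
$\mathcal F$ into a set of volume $t^{-i}$. By B\'ezout's Theorem, each value
has $O(1)$ preimages with $\mathfrak m\ne0$. Hence
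$\int_{\mathcal F}\Theta\ll1$. Cauchy's inequality now gives
$\vol(\mathcal F)^2\ll\int_{\mathcal F}\Theta^{-1}$, and we sum over $\mathcal F$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:decomposition}]
\emph{Step 1: coarse parts.} Let $K^*\ll n^2M_p$ have period $p^n$. Split it
into parts according to $(Q(\bfv),p^n)=p^\ell$. Take
$\lambda_p=\varrho_p=p^\ell$, and let the pieces be the restrictions to classes
modulo $p^\ell$. Then (i)--(iii) hold. By \eqref{eq:class} and \eqref{eq:Qint},
\begin{equation}\label{eq:coarse}
(\lambda_p^5/\varrho_p)^{1/9}\sum A\vol(\Lambda)
\ll p^{O(\eta n)+4\ell/9-3\ell/4}=p^{O(\eta n)-11\ell/36}.
\end{equation}
Taking $K^*=K_p$ settles the primes $p\nmid s_0$. It also settles the case
$n=1$, where the defects are $O(1)$ by Lemma~\ref{lem:prime} and
\eqref{eq:gowers}.

Now let $p\mid s_0$ and $n=2f$, and put $j=\lceil f/2\rceil$. Recall that
$p^f\mid b$. By \eqref{eq:gowers} we may always take $\Xi^{3/56}\le p^{5f/28}$. If
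$E_p=p^j$, this is at most $E_p^{1/2}$, and again $K^*=K_p$ suffices. So
suppose that $E_p=p^{i'}$ with $i'<j$. Then $2i'<f$, and $v_p(D(\bfm))=i'$ on
$\calM_p$.

Write $K_p=K^*+\sum_{0\le i<f/3}K^{(i)}$, where $K^{(i)}$ is the contribution of
those $\bfm$ with $v_p(J(\bfh,\bfm))=i$. By Lemma~\ref{lem:forms}(i) and
admissibility, each term is $O(n^2M_p)$. Each domain of integration is a union
of classes modulo $p^f$, and a class contributes only if
\begin{equation}\label{eq:stationary}
\nabla G_\bfh(\bfm)+\bfmu\equiv0\pmod{p^f}.
\end{equation}
By \eqref{eq:covariants}, $K^{(i)}$ is therefore supported where $v_p(Q)=2i$, and
$K^*$ where $v_p(Q)\ge2f/3$. Since $\frac{11}{36}\cdot\frac23>\frac5{28}$, the
coarse parts of $K^*$ satisfy \eqref{eq:budget}. Each $K^{(i)}$ will be a single
part, with
\[
\ell=2i,\qquad\lambda_p=p^{2i+i'},\qquad\varrho_p=p^{2i+2i'}.
\]
Properties (i) and (ii) are clear.

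\emph{Step 2: stationary phase.} Let $\calS$ be the set of
$(\bfh,\bfm)\in\Z_p^2\times\calM_p$ with $v_p(J(\bfh,\bfm))=i$. Fix $\bfv$. By
Hensel's Lemma, the solutions of \eqref{eq:stationary} in $\calS$ form disjoint
cosets $\bfm+p^fB(\bfh,\bfm)^{-1}\Z_p^2$, one for each exact critical point
$\bfm$. Each coset lies in a class modulo $p^{f-i}$, and so stays inside
$\calS$. The cubic Taylor term is trivial on it, because $3(f-i)>2f$.
Evaluating the quadratic Gauss sum gives
\begin{equation}\label{eq:branches}
K^{(i)}(\bfv)=p^{i/2}\sum_{\substack{\bfm:\ (\bfh,\bfm)\in\calS\\
\nabla G_\bfh(\bfm)+\bfmu=0}}\gamma(\bfh,\bfm)\,
\psi\bigl(G_\bfh(\bfm)+\bfmu\cdot\bfm\bigr).
\end{equation}
There are at most four terms. The factor $\gamma$ has modulus one and depends
only on the class of the form $B(\bfh,\bfm)$ under $\mathrm{GL}_2(\Z_p)$. This
class depends only on $(\bfh,\bfm)$ modulo $p^{i+1}$. Indeed, if $B'$ is symmetric
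and $B^{-1}B'\equiv1\pmod p$, then $B'=C^{\mathsf T}BC$ for
$C=(B^{-1}B')^{1/2}$.

\emph{Step 3: the pieces.} Put $\rho=p^{i+i'}$ and $t=p^f/\rho\ge p$. We take one
piece for each coset $\calC$ of $p^i\Z_p^2\times\rho\Z_p^2$ that meets $\calS$. It
consists of the terms of \eqref{eq:branches} with $(\bfh,\bfm)\in\calC$. Fix
$(\bfh_0,\bfm_0)\in\calC\cap\calS$, put $B_0=B(\bfh_0,\bfm_0)$, and write
\[
\bfh=\bfh_0+p^i\bfx,\qquad
\bfk=-\nabla G_\bfh(\bfm_0)-b\nabla F(\bfh_0)+\rho B_0\bfy,\qquad
\bfm=\bfm_0+\rho\bfnu.
\]
The matrix $p^iB_0^{-1}$ is integral. So, as $\bfz=(\bfx,\bfy)$ runs over
$\Z_p^4$, the point $\bfv$ runs over a coset of a lattice
$\Lambda\supseteq\lambda_p\Z_p^4$, with $\vol(\Lambda)=p^{-i}\vol(\calC)$. Since
$p^f\mid b$, we have $\bfmu=-\nabla G_\bfh(\bfm_0)+\rho B_0\tilde\bfy$, where
$\tilde\bfy-\bfy$ is $t$ times an integral polynomial in $\bfx$. Put
\[
\Psi(\bfx,\bfy,\bfnu)=F[\bfh_0,\bfm_0,\bfy,\bfnu]+\tfrac12F[\bfh,\bfm_0,\bfnu,\bfnu]
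+\tfrac16\rho F[\bfh,\bfnu,\bfnu,\bfnu].
\]
Taylor expansion gives
\[
G_\bfh(\bfm)+\bfmu\cdot\bfm=l(\bfz)+\rho^2\bigl(l_3(\bfx)
+\Psi(\bfx,\tilde\bfy,\bfnu)\bigr).
\]
Here $l$ is affine, and the cubic polynomial $l_3$ comes from
$b\nabla F(\bfh)\cdot\bfm_0$. It is integral because $\rho^2\mid p^{f+2i}$.

The system $B_0^{-1}\nabla_\bfnu\Psi=0$ expresses $\bfy$ as an integral polynomial
in $\bfx,\bfnu$. Thus the piece is supported on our coset. The Jacobian matrix
of this system in $\bfnu$ is $B_0^{-1}B(\bfh,\bfm)$, which lies in
$\mathrm{GL}_2(\Z_p)$ on $\calC\cap\calS$. Let $\calV$ be the set of solutions
$(\bfz,\bfnu)$ with $(\bfh,\bfm)\in\calC\cap\calS$, and put $P=\nabla_\bfz\Psi$ on
$\calV$.

Change $\bfz$ by $t\bfw$, with $\bfw\in\Z_p^4$. By Hensel's Lemma each solution
$\bfnu$ changes by a multiple of $t$. So $\bfh$ changes by a multiple of
$p^{i+1}$, and $\bfm$ by a multiple of $p^f$. This preserves $\calS$ and $\gamma$,
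preserves $P$ modulo $t$, and changes $\Psi$ by $t\bfw\cdot P$ modulo $t^2$.
Likewise the solutions over $(\bfx,\tilde\bfy)$ correspond to those over $\bfz$,
with the same values of $P$ modulo $t$. Also $(\bfx,\tilde\bfy)$ changes by
$t\bfw$ modulo $t^2$. Hence the piece has the form in (iii), with $A=4p^{i/2}$.
Moreover, for a fixed unit $c_0$,
\begin{equation}\label{eq:linear}
g(\bfz+t\bfw)=\frac14\sum_{\bfnu:\,(\bfz,\bfnu)\in\calV}\gamma'(\bfz,\bfnu)\,
\e_t\bigl(c_0\bfw\cdot(P(\bfz,\bfnu)+\nabla_\bfz l_3)\bigr),\qquad|\gamma'|=1.
\end{equation}

\emph{Step 4: the defects.} Let $\calW_\bfu$ be the space of points $\bfz$ together
with a point of $\calV$ over each of the eight vertices
$\bfz+\sum_{k\le3}\omega_k\bfu_k$. Let $P_\bfu$ be the alternating sum of the
eight values of $P$, with the signs used in $\Delta_\bfu$. Three differences
annihilate $\nabla l_3$. So \eqref{eq:linear} shows that
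\[
\Phi(\bfu,\bfxi)=4^{-8}t^4\vol\{w\in\calW_\bfu:c_0P_\bfu(w)\equiv\bfxi\bmod t\}
\]
satisfies the first two conditions of \eqref{eq:defect} with $\kappa=1$. It has
period $t$, and
\[
\E_{\bfu,\bfxi}\Phi^2\le t^4\,\E_\bfu\vol\{(w_1,w_2)\in\calW_\bfu^2:
P_\bfu(w_1)\equiv P_\bfu(w_2)\bmod t\}.
\]
Lemma~\ref{lem:derivatives} replaces this difference by a derivative in a new
direction $\bfu_4$. Now fix $\bfu_1,\bfu_2,\bfu_4$ and regard $\bfz$ and
$\bfz+\bfu_3$ as independent variables. The Lemma then replaces the difference
in $\bfu_3$ by a derivative. We treat $\bfu_2$ and $\bfu_1$ in the same way, and
obtain
\[
\E_{\bfu,\bfxi}\Phi^2\ll t^4\int_\calV
\vol\{(\bfu_1,\dots,\bfu_4):P^{(4)}(\bfu_1,\dots,\bfu_4)\equiv0\bmod t\}.
\]

At a point $(\bfh,\bfm)\in\calC\cap\calS$, the form $P^{(4)}$ is the fifth
derivative of $\rho^{-2}\phi$ in a basis of $\Lambda$. The coordinates
\eqref{eq:coordinates} give another basis of the same lattice. Indeed
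$B(\bfh,\bfm)\Z_p^2=B_0\Z_p^2\supseteq p^i\Z_p^2$ and $\bfm\equiv\bfm_0\pmod\rho$,
while $J/p^i$ and $JD/\rho$ are units. So $P^{(4)}$ is equivalent over $\Z_p$ to a
unit multiple of $T_{\bfh,\bfm}$. The measure on $\calV$ is
$\mathrm d\bfx\dd\bfnu=\vol(\calC)^{-1}\mathrm d\bfh\dd\bfm$. With $c=10/3-\eta$, the
defect is therefore at most a number $\Xi_\calC\ge1$ satisfying
\[
\Xi_\calC\ll1+\frac{t^\eta}{\vol(\calC)}\int_{\calC\cap\calS}\int_{\Z_p^{16}}
|T_{\bfh,\bfm}(\bfu_1,\dots,\bfu_4)|^{-c}.
\]

On every $\calC$ we have $p^i\mid J$ and $p^{i'}\mid D$, with exact division on
$\calS$. Corollary~\ref{cor:JD} and Lemma~\ref{lem:tensor} thus give
\[
\sum_\calC\vol(\calC)\ll p^{-6i/7-i'/15},\qquad
\sum_\calC\vol(\calC)\,\Xi_\calC\ll p^{\eta n-6i/7-i'/15+25(2i+i')/6}.
\]
Since $A\vol(\Lambda)=4p^{-i/2}\vol(\calC)$, H\"older's inequality bounds the
left-hand side of \eqref{eq:budget} by $O(p^{\eta n+\theta})$, where
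\[
\theta=\frac{8i+3i'}9-\frac i2-\frac{6i}7-\frac{i'}{15}+\frac{25(2i+i')}{112}
=-\frac{11i}{504}+\frac{823i'}{1680}\le\frac{i'}2.
\]
This proves \eqref{eq:budget}.
\end{proof}

\end{document}
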